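\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{Stable Matching Needs Polynomially Many Interviews per Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Participants in many matching markets learn their preferences through interviews. Ashlagi, Chen, Roghani and Saberi showed that if each side agrees in advance on a ranking of the other, then $O(\log^2 n)$ interviews per agent lead to an interim stable matching. Under ex-ante indifference, Babaioff, Gil and Romm obtained $O(n)$ interviews in total and polylogarithmically many rounds. They asked whether these guarantees extend to general priors.

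We show that neither does. For an absolute constant $c>0$, we construct markets with $n$ agents on each side in which every adaptive algorithm needs $\Omega(n^{1+c})$ interviews in expectation to reach interim stability. It therefore needs $\Omega(n^c)$ interviews for the average agent, and $\Omega(n^c)$ rounds.

The bound holds when all interview shocks are independent draws from one fixed bounded distribution with mean and median zero. It also holds when the shocks are symmetric and have two possible scales. In the same markets, $2n$ interviews always suffice in hindsight.
\end{abstract}

\section{Introduction}

Stable matching takes preferences as its input, but in many labor markets those preferences come out of a long and costly interview season. A graduating physician can visit only a few residency programs, and must judge the others by what she knew beforehand. How many interviews does such a market need in order to clear?

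Ashlagi, Chen, Roghani and Saberi \cite{ACRS} made this question precise within the model of Gale and Shapley \cite{GS}. Each of $n$ applicants and $n$ positions has a known pre-interview value for every possible partner. An interview reveals an independent mean-zero shock to each of its two participants. A matching is \emph{interim stable} if its pairs have met and no two agents prefer each other on the information available. They proved that $O(\log^2 n)$ interviews per agent suffice when all agents on a side have the same pre-interview values.

Applicants often disagree before any interview takes place, for instance about location. Babaioff, Gil and Romm \cite{BGR} formulated the model with arbitrary independent priors whose medians equal their means. They obtained $O(n)$ expected interviews when one side is ex-ante indifferent, and $O(\log^3 n)$ expected rounds when both are. Their main open problem is whether $O(n)$ interviews suffice in general. They also ask how far the bound on rounds extends.

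We prove that general markets require polynomially many interviews per agent, even for an adaptive algorithm that knows the priors and has unlimited computing power. Thus none of the guarantees above extends to arbitrary priors.

\subsection{Approach}

\begin{theorem*}[See Theorem~\ref{thm:main}]
There is a constant $c>0$ such that, for all large $n$, some market with $n$ applicants and $n$ positions forces every \textbf{adaptive} algorithm to conduct $\Omega(n^{1+c})$ interviews in expectation in order to find an interim stable matching with constant probability.
\end{theorem*}

The theorem cannot be proved by counting the interviews that the final matching needs. In every market, with high probability, some set of $O(n\log n)$ interviews supports an interim stable matching (Proposition~\ref{prop:hindsight}). We must show that almost all of an algorithm's interviews are wasted. We first force a constant factor of waste, and then compound it over $\Theta(\log n)$ levels. The resulting constant $c$ is very small, and we have not optimized it.

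\paragraph*{Reusing agents:} A market can compute a bit of its interview outcomes, namely whether a designated applicant obtains one of a designated set of positions. We use such markets to control the switches of a comparator network with feedback. Two of them can be placed on the \emph{same agents}, provided that the network makes one of the two switches irrelevant in every outcome. Applicants favor the first market and positions favor the second, so a matching of either market protects its agents from the other. We say that these two switches share a \emph{slot}. A network with $b$ slots multiplies the number of agents by about $b$.

\paragraph*{Forcing waste:} We build a fixed network with $b$ slots whose output takes $Q>b$ switch evaluations to learn. It has three groups of slots in a cyclic dependence, so that the relevant half of each group depends on the other two groups. Wherever an algorithm starts, it may be working on the wrong half. Taking the parity of many copies makes rough estimates of the output useless, which lets the cost multiply from level to level. After $j$ levels there are $O(b^j)$ agents, and $Q^j$ interviews are necessary.

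\subsection{Related literature}

The closest papers are \cite{ACRS} and \cite{BGR}. The former also gives a non-adaptive algorithm for tiered markets. The latter shows that about two interviews per applicant are necessary and sufficient when both sides are ex-ante indifferent. Allman, Ashlagi, Saberi and Yu \cite{AASY} allow heterogeneous pre-interview values drawn at random, and obtain interim stability from polylogarithmically many signals. Our pre-interview values are chosen adversarially, and only the shocks are random. To our knowledge, no lower bound of the form $n^{1+\Omega(1)}$ was known for interim stability.

Quadratic lower bounds are known for finding a stable matching under worst-case hidden preferences \cite{NH,GNOR}, and Rastegari et al.\ \cite{RCIL} study interview policies that guarantee stability under the true preferences. In those problems an algorithm must rule out blocking pairs that it has not examined. Interim stability judges such pairs by their known priors, so the quadratic bounds do not carry over.

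Several of our tools have earlier sources. The correspondence between comparator networks and stable marriage is due to Mayr and Subramanian \cite{MS}. Our gadget for replacing an edge adapts that of Cechl\'arov\'a and Fleiner \cite{CF}, and we overlay two markets by a simple packing argument in the spirit of Sauer and Spencer \cite{SS}.

The cyclic pattern in Section~\ref{sec:ex1} appears in the separations of decision trees from subcube partitions by Savick\'y \cite{Sav} and by Kothari, Racicot-Desloges and Santha \cite{KRS}, who also amplify a constant gap by recursion. Our task is to realize such a gap in a matching market, with agents in the role of certificate bits. We measure hardness by a variant of the conflict complexity of Gavinsky, Lee, Santha and Sanyal \cite{GLSS}, and we use their sampling procedure. Related measures appear in \cite{BK,BBGM}. Our parity step is a simple XOR lemma; see \cite{Dru,BKLS} for general ones and \cite{Anshu} for their use in composition.

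\subsection{Our Model}\label{sec:model}

There are applicants $a_1,\dots,a_n$ and positions $p_1,\dots,p_n$. The \emph{true utility} of $a_i$ for $p_j$ is $v_{ij}+\eps^A_{ij}$, and that of $p_j$ for $a_i$ is $u_{ji}+\eps^P_{ji}$. The pre-interview values $v_{ij},u_{ji}$ are known. The shocks are independent, with known bounded distributions that have no atoms. Each shock has mean zero and is positive with probability $1/2$. Every agent prefers any partner to being unmatched. All utilities in our construction are positive, so our markets are instances of the model of \cite{BGR}.

An interview between $a_i$ and $p_j$ reveals $\eps^A_{ij}$ and $\eps^P_{ji}$. The \emph{observed utilities} of a pair are its true utilities if it has interviewed, and its pre-interview values otherwise. A matching is \emph{interim stable} if each of its pairs has interviewed, and no applicant and position strictly prefer each other to their assignments under observed utilities. An \emph{adaptive algorithm} chooses each interview using earlier outcomes and its own random coins, and finally outputs a matching. A \emph{round} is a set of interviews in which each agent appears at most once.

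We prove the lower bound for two specific models of shocks. Let $\zeta$ be uniform on $[-0.1,0.1]$.
\begin{itemize}
\item \textbf{Identical shocks.} Let $r\approx0.091$ be the smaller root of $r(1-r)=1-2^{-1/8}$, and let $\nu=(1-6r)/(1-2r)\approx0.553$. Every shock is distributed as $\xi+\zeta$, where $\xi$ is independent of $\zeta$ and takes the values $1,-\nu,-3$ with probabilities $\frac12,\frac12-r,r$. The choice of $\nu$ makes the mean zero.
\item \textbf{Symmetric shocks.} Some positions are publicly labeled \emph{risky}. Every shock is distributed as $\sigma(\xi+\zeta)$, where $\xi$ is an independent uniform sign. The scale is $\sigma=4$ for an applicant's shock at a risky position, and $\sigma=1$ otherwise.
\end{itemize}
For Boolean functions $f$ and $h$, we write $f\circ h$ for $f$ applied to copies of $h$ on disjoint inputs.

\section{A Reduction from Networks to Markets}\label{sec:reduction}

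This section uses only ordinal preferences; utilities return in Section~\ref{sec:lower}. An \emph{instance} is a simple bipartite graph of applicants and positions in which every agent strictly ranks its neighbors. An edge outside a matching is \emph{dominated at} an endpoint if that endpoint has a partner it prefers. A matching is stable if every edge outside it is dominated.

\paragraph*{Cores.} Some positions of an instance are labeled risky. A \emph{toggle} is a designated pair of consecutive edges in an applicant's list, exactly one of which leads to a risky position. Different toggles have no edge in common. A vector $x$ with one bit per toggle sets their orders, with $1$ meaning that the risky position comes first.

A \emph{core of size $k$ for a function $h$} is an instance with toggles, with $k$ agents on each side, and with a designated applicant $a^\circ$ and position $p^\circ$. For every $x$, it must have a stable matching that is perfect if $h(x)=1$, and that misses exactly $a^\circ$ and $p^\circ$ if $h(x)=0$. A core can be \emph{padded} to any larger size by adding isolated edges.

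For example, take the edges $ap^\circ$, $ap$ and $a^\circ p$. Let $p^\circ$ be the only risky position, let the two edges of $a$ form a toggle, and let $p$ prefer $a$. The matching $\{ap^\circ,a^\circ p\}$ is stable for $x=1$, and $\{ap\}$ is stable for $x=0$. This \emph{basic core} computes $h(x)=x$.

\paragraph*{Networks.} A \emph{gate} has left and right input bits $(s,t)$, and left and right output bits. A \emph{comparator} outputs $(s\wedge t,\,s\vee t)$. A \emph{switch} has its own control bit. It acts as a comparator when this bit is $1$, and outputs $(s,t)$ when it is $0$. A \emph{sorter} is an acyclic arrangement of comparators, such as bubble sort, in which exactly the first $u$ outputs equal $1$ whenever $u$ inputs do.

In a \emph{network}, each gate input is fed by a constant or by an output of another gate, and each gate output feeds at most one input. Cycles are allowed. Gate outputs that feed nothing are the outputs of the network. For given control bits, a \emph{state} is an assignment of bits consistent with all gates and connections. A state always exists, because the gates are monotone and iteration from zero reaches a fixed point. Since gates preserve the number of ones, the outputs of the network carry as many ones as its constants.

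The switches are partitioned into \emph{slots}, each a single switch or an ordered pair $(g,\hat g)$. A state is \emph{admissible} if every such pair satisfies
\begin{equation}\label{eq:adm}
\text{the right input of $g$ is $1$}\qquad\text{or}\qquad\text{the left input of $\hat g$ is $0$.}
\end{equation}
The network \emph{computes} $f$ if, for every vector $\beta$ of control bits, some admissible state gives two designated outputs the values $f(\beta)$ and $1-f(\beta)$.

\begin{theorem}\label{thm:reduction}
Let a network with $b$ slots compute $f$. There is a constant $C$, depending only on the network, with the following property. Suppose $h$ has a core of size $k$ and maximum degree at most $\Delta$, where $\Delta\ge3$ and $k\ge2(\Delta+1)^2$. Then $f\circ h$ has a core of size between $bk$ and $bk+C$, with maximum degree at most $2\Delta+2$.
\end{theorem}

The size grows with the number of slots, which may be only half the number of switches.

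The undesignated outputs of the network carry a fixed number of ones. After passing them through a sorter, we may assume that each of them is constant. The construction then has three steps. The only risky positions will be those inherited from the given core.

\paragraph*{Step 1: gates.} Give each gate $g$ positions $p^1_g,p^2_g$ for its left and right inputs, and applicants $a^1_g,a^2_g$ for its left and right outputs. Their lists are
\[
\begin{array}{ll}
a^1_g:\ p^1_g\succ p^2_g\succ\text{next}, \qquad & p^1_g:\ \text{prev}\succ a^1_g,\\[2pt]
a^2_g:\ p^2_g\succ\text{next}, & p^2_g:\ \text{prev}\succ a^1_g\succ a^2_g.
\end{array}
\]
If an output feeds an input, then the output's applicant and the input's position are each other's ``next'' and ``prev''. An input fed by the constant $1$ gets a new applicant of degree one as its prev. A network output that is constantly $1$ gets a new position of degree one as its next. For the constant $0$, the entry is omitted in both cases.

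The output carrying $f$ also gets a new position of degree one, which is the designated position of the new core. The applicant of the output carrying $1-f$ has no next, and is the designated applicant. We call $a^1_gp^2_g$ the \emph{cross edge} of $g$.

\paragraph*{Step 2: links.} Replace the cross edge $\alpha\pi$ of each switch by a \emph{link}. Its \emph{internal} agents are those of a fresh copy of the core for $h$, together with applicants $d_1,d_2$ and positions $q_1,q_2$. Writing $a^\circ,p^\circ$ for the designated agents of this copy, set
\[
\begin{array}{ll}
d_1:\ q_1\succ q_2, & q_1:\ a^\circ\succ d_2\succ\alpha\succ d_1,\\[2pt]
d_2:\ p^\circ\succ q_2\succ\pi\succ q_1,\qquad & q_2:\ d_1\succ d_2.
\end{array}
\]
Append $q_1$ to the list of $a^\circ$, and $d_2$ to the list of $p^\circ$. Applicant $\alpha$ lists $q_1$ in place of $\pi$, and position $\pi$ lists $d_2$ in place of $\alpha$.

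\paragraph*{Step 3: sharing.} For each slot $(g,\hat g)$, merge the internal agents of the two links $\Lambda$ and $\hat\Lambda$. Merge each position with its own copy. Merge the applicants by a bijection that creates no parallel edges. A merged applicant ranks all her edges of $\Lambda$ above all her edges of $\hat\Lambda$. A merged position ranks all its edges of $\hat\Lambda$ above all its edges of $\Lambda$. Orders within each link are kept.

\subsection{Analysis of the Construction}

\begin{claim}\label{clm:pack}
The bijection in Step 3 exists.
\end{claim}
\begin{proof}
A link has $k+2$ internal applicants and maximum degree at most $\Delta+1$. Once the positions are merged, an internal applicant of either link has a common neighbor with at most $(\Delta+1)^2\le k/2$ internal applicants of the other. She can therefore be merged with more than half of them. By Hall's theorem, a balanced bipartite graph in which every vertex is adjacent to at least half of the opposite side has a perfect matching.
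\end{proof}

Fix a setting of all toggles. Let $\beta_g$ be the value of $h$ on the copy belonging to switch $g$, and fix an admissible state whose designated outputs are $f(\beta)$ and $1-f(\beta)$. Let $I_\beta$ be the instance of Step 1 without the cross edges of the switches with $\beta_g=0$.

\begin{claim}\label{clm:gates}
The instance $I_\beta$ has a stable matching $\mu$ that is perfect if $f(\beta)=1$ and misses exactly the two designated agents otherwise. If gate $g$ has inputs $(s,t)$, then $a^1_g$ has her first choice when $s=0$, and $p^2_g$ has its first choice, prev, when $t=1$.
\end{claim}
\begin{proof}
Match the position of each input with value $1$ to its prev. Within a gate $g$, match $a^1_g$ to $p^1_g$ if $s=0$. Match her to $p^2_g$ if $(s,t)=(1,0)$ and the cross edge is present. If $p^2_g$ is still free, match it to $a^2_g$.

An applicant of $g$ is left without a partner inside $g$ exactly when her output is $1$, so these rules are consistent. Match the applicant of each network output with value $1$ to her next, if she has one. Only the two designated agents can remain unmatched, and they do so exactly when $f(\beta)=0$.

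An unused edge from an applicant to her next is dominated at the applicant. Unused edges $a^1_gp^1_g$ and $a^2_gp^2_g$ are dominated at their positions. If a cross edge is present and unused, then $s=0$ or $t=1$, so it is dominated as well.
\end{proof}

\begin{claim}\label{clm:link}
Consider the link replacing $\alpha\pi$, before Step 3. It has a matching that covers all internal agents, and covers $\alpha$ and $\pi$ exactly when $\alpha\pi\in\mu$. Together with $\mu\setminus\{\alpha\pi\}$, this matching dominates every other edge of the link.
\end{claim}
\begin{proof}
Start with the stable matching promised by the core, and add the edges in the first applicable row below. Some row applies because $\mu$ is stable. Parentheses show where each remaining edge is dominated.
\begin{center}\small
\begin{tabular}{lll}
\toprule
Case & Added edges & Remaining edges\\
\midrule
$\beta_g=0$ & $a^\circ q_1,\ d_2p^\circ,\ d_1q_2$ & $d_1q_1,d_2q_1,\alpha q_1$ $(q_1)$; \ $d_2q_2,d_2\pi$ $(d_2)$\\
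$\alpha\pi\in\mu$ & $\alpha q_1,\ d_2\pi,\ d_1q_2$ & $d_1q_1$ $(q_1)$; \ $d_2q_2$ $(q_2)$; \ $d_2q_1$ $(d_2)$\\
$\alpha\pi$ dominated at $\alpha$ & $d_1q_1,\ d_2q_2$ & $d_1q_2$ $(d_1)$; \ $d_2q_1,d_2\pi$ $(d_2)$; \ $\alpha q_1$ $(\alpha)$\\
$\alpha\pi$ dominated at $\pi$ & $d_1q_2,\ d_2q_1$ & $d_1q_1,\alpha q_1$ $(q_1)$; \ $d_2q_2$ $(q_2)$; \ $d_2\pi$ $(\pi)$\\
\bottomrule
\end{tabular}
\end{center}
In the last three rows the core is perfectly matched, so $a^\circ q_1$ and $d_2p^\circ$ are dominated at $a^\circ$ and $p^\circ$. The unused edges of the core remain dominated in every row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Each slot contributes $k+2$ applicants, and the number of other applicants depends only on the network. All degrees are at most $2(\Delta+1)$. The graph is simple by Claim~\ref{clm:pack}, and merging preserves risky labels and toggles.

Extend $\mu$ by applying Claim~\ref{clm:link} to one link in each slot. For a slot $(g,\hat g)$, choose the link according to \eqref{eq:adm}.

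If the left input of $\hat g$ is $0$, use $\Lambda$. Every internal applicant holds an edge of $\Lambda$, which she prefers to all her edges of $\hat\Lambda$. The only edge of $\hat\Lambda$ without an internal applicant belongs to $a^1_{\hat g}$, who holds her first choice $p^1_{\hat g}$.

Otherwise the right input of $g$ is $1$, and we use $\hat\Lambda$. Every internal position holds an edge of $\hat\Lambda$, which it prefers to all its edges of $\Lambda$. The only edge of $\Lambda$ without an internal position belongs to $p^2_g$, which holds its first choice.

In both cases every edge of the unused link is dominated, and the cross edge it replaces is not in $\mu$. The agents of Step 1 keep partners of the same rank, so the other edges of Step 1 remain dominated. The matching is therefore stable. It covers all internal agents, and so misses the same agents as $\mu$. This also shows that the two sides have equal size.
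\end{proof}

\section{A Hard Network}\label{sec:network}

We need a measure of query cost that multiplies under composition with no loss. Let $F$ be a \emph{balanced} Boolean function, meaning that it equals $1$ on half of its inputs. A \emph{strategy} adaptively queries distinct input bits and may stop at any time.

A \emph{simulator} for $F$ is a randomized procedure that holds a sealed bit $y$ and answers queries one at a time. It may \emph{open} the seal while handling a query, and has no access to $y$ before then. For each $y$ and each strategy, its answers must be distributed as those of a uniform input from $F^{-1}(y)$. Let $T$ count the queries up to and including the one at which the seal is opened, or all queries if it stays closed. We call $F$ \emph{$Q$-hard} if it has a simulator such that
\[
\Pr[\text{the seal is opened}]\le \E[T]/Q
\]
for every deterministic strategy. By averaging, the inequality then holds for randomized strategies.

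The \emph{advantage} of a decision tree on $F$ is $\E\,\big|\E[(-1)^F\mid\text{leaf}]\big|$ under a uniform input. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:hard}
Let $F$ and $H$ be balanced.
\begin{enumerate}
\item[(a)] If $F$ is $Q$-hard, and the bits that a strategy reads from a uniform input determine $F$ with probability $\lambda$, then the strategy makes at least $\lambda Q$ queries in expectation.
\item[(b)] If $F$ is $Q$-hard and $H$ is $Q'$-hard, then $F\circ H$ is balanced and $QQ'$-hard.
\item[(c)] If $Q$ is a positive integer and every tree of depth at most $Q$ has advantage at most $1/(4Q^2)$ on $F$, then $F$ is $Q$-hard.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:network}
For some integers $Q>b\ge9$, there is a network with $b$ slots that computes a balanced $Q$-hard function.
\end{theorem}

We introduce the two ingredients separately before combining them.

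\subsection{Example 1: Six Bits with No Safe First Query}\label{sec:ex1}

With indices modulo $3$, let
\[
Y(z_1,z_2,z_3,w_1,w_2,w_3)=\sum_{i=1}^3 z_i(1-z_{i+1})\,w_i .
\]
At most one $i$ has $(z_i,z_{i+1})=(1,0)$, so $Y$ is Boolean. A \emph{certificate} at an input is a set of variables whose values there determine $Y$. Every input has a certificate of size three, but any variable can turn out to be unnecessary.

Let $\omega^i$ be the input with $z_i=w_i=1$ and all other bits zero, and let $S_i=\{z_i,z_{i+1},w_i\}$. No variable lies in all of $S_1,S_2,S_3$.

\begin{claim}\label{clm:cert}
Every certificate for $Y$ has at least three variables. Every certificate at $\omega^i$ contains $S_i$.
\end{claim}
\begin{proof}
A certificate for the value $0$ must make all three terms vanish, and each fixed variable makes at most one term vanish. If term $i$ equals $1$, then a certificate must contain $w_i$. It must also exclude both $z=000$ and $z=111$, which takes two more variables. Finally, flipping any variable of $S_i$ in $\omega^i$ changes $Y$.
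\end{proof}

\subsection{Example 2: A Single Bank}\label{sec:ex2}

To realize $Y$, each of its variables will have to direct three ones, whereas a switch directs only one. We therefore represent each variable by the majority of a large block of switches.

Let $L=2\ell+3$. A \emph{bank} has a \emph{first block} and a \emph{second block} of $L$ switches each, and a \emph{main sorter} with $4L$ inputs. In order, the four quarters of the main sorter's outputs feed the left inputs of the first block, its right inputs, the left inputs of the second block, and its right inputs. The $i$th switch of the first block and the $i$th switch of the second form a slot, in that order. A bank thus has $L$ slots. Condition \eqref{eq:adm} holds in every state, because the outputs of the main sorter are sorted.

Each block has two further sorters. Its left outputs enter \emph{lane $0$} and its right outputs enter \emph{lane $1$}. In each of the four lanes, outputs $\ell+1,\ell+2,\ell+3$ are \emph{exits} of the bank. The other $2\ell$ outputs are fed back to the main sorter. The remaining $4L-8\ell=12$ inputs of the main sorter are the \emph{entries} of the bank.

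A block is \emph{clean with value $v\in\{0,1\}$} if at least $\ell+3$ of its control bits equal $v$. If both blocks are clean, order the twelve exits as follows. The six exits of the first block come first. Within a block of value $v$, the three exits of lane $v$ precede those of lane $1-v$. Within a lane, exits keep their order.

\begin{claim}\label{clm:bank}
Suppose both blocks are clean and exactly $u$ entries equal $1$. Then the bank has a state in which exactly the first $u$ exits equal $1$.
\end{claim}
\begin{proof}
Set the first $\theta$ outputs of the main sorter to $1$ and the rest to $0$, and evaluate the switches and lanes. Let $\varphi(\theta)$ be the number of exits equal to $1$. Gates are monotone and preserve the number of ones, so increasing $\theta$ by one turns on exactly one more lane output. Hence $\varphi$ takes every value from $0$ to $12$.

The first block is filled before the second receives anything. When exactly the left inputs of a block are $1$, each switch sends a one to the lane named by its control bit. At that moment, lane $v$ of a block of value $v$ holds at least $\ell+3$ ones, and the other lane holds at most $\ell$. The exits therefore turn on in the stated order.

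Choose $\theta$ with $\varphi(\theta)=u$. The main sorter receives $u$ ones from the entries and $\theta-u$ from the feedback, so the assignment is consistent.
\end{proof}

\subsection{The Full Network}\label{sec:full}

Take three banks $B_1,B_2,B_3$, and name their six blocks after the variables of $Y$. Each exit goes to its own entry of another bank, or is a network output colored red or blue:
\begin{center}
\begin{tabular}{llll}
\toprule
Block & Name & Exits of lane $0$ & Exits of lane $1$\\
\midrule
$B_1$, first & $z_1$ & to $B_3$ & blue\\
$B_1$, second & $w_2$ & blue & red\\
$B_2$, first & $z_2$ & blue & to $B_3$\\
$B_2$, second & $w_3$ & blue & red\\
$B_3$, first & $w_1$ & red & blue\\
$B_3$, second & $z_3$ & to $B_1$ & to $B_2$\\
\bottomrule
\end{tabular}
\end{center}
Feed the constant $1$ to four further entries of $B_1$, four of $B_2$ and three of $B_3$. Feed $0$ to the remaining entries. We call this network a \emph{triad}. It has $6L$ switches in $3L$ slots, and $24$ outputs that carry $11$ ones.

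\begin{lemma}\label{lem:triad}
If all six blocks are clean, with values $(z,w)$, then the triad has a state in which the number of red ones is congruent to $1-Y(z,w)$ modulo $2$.
\end{lemma}
\begin{proof}
By Claim~\ref{clm:bank}, it suffices to find numbers $u_1,u_2,u_3$ with the following property: if each $B_i$ turns on its first $u_i$ exits, then each $B_i$ receives $u_i$ ones. Let $e_{ij}$ be the number of ones sent from $B_i$ to $B_j$. We need
\[
u_1=4+e_{31},\qquad u_2=4+e_{32},\qquad u_3=3+e_{13}+e_{23}.
\]
The five cases below cover all values of $z$. In each row, the last two columns are read off from $(u_1,u_2,u_3)$ and the order of the exits.
\begin{center}
\begin{tabular}{llll}
\toprule
Case & $(u_1,u_2,u_3)$ & $(e_{13},e_{23},e_{31},e_{32})$ & Red ones\\
\midrule
$z_1=1,\ z_2=0$ & $(4,4,5)$ & $(1,1,0,0)$ & $3-w_1$\\
$z_2=1,\ z_3=0$ & $(7,4,9)$ & $(3,3,3,0)$ & $3+w_2$\\
$z_3=1,\ z_1=0$ & $(4,7,9)$ & $(3,3,0,3)$ & $3+w_3$\\
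$z=000$ & $(5,4,7)$ & $(3,1,1,0)$ & $3$\\
$z=111$ & $(4,5,7)$ & $(1,3,0,1)$ & $3$\\
\bottomrule
\end{tabular}
\end{center}
Every row satisfies the three equations and has the required parity.
\end{proof}

Fix one state of the triad for each setting of its $6L$ control bits, using Lemma~\ref{lem:triad} whenever all blocks are clean. Let $G$ be the parity of the number of red ones in this state. We next show that $G$ needs more queries than the triad has slots.

\begin{lemma}\label{lem:waste}
If $\ell$ is large enough, every decision tree computing $G$ makes at least $3L+3$ queries in expectation on a uniform input.
\end{lemma}
\begin{proof}
Call a block \emph{settled} if the tree has read more than $\ell$ equal bits in it. An unsettled block can be completed to a clean block of either value. This has two consequences. First, the tree makes more than $\ell$ queries on every input, since $Y$ is not constant. Second, if all blocks of the input are clean, then the blocks that are settled at the leaf form a certificate for $Y$.

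Let $D_v$ be the number of ones minus the number of zeros read so far in block $v$. It is a martingale, and $\E[D_v^2]$ is the expected number of queries made to $v$, which is at most $L$. Let $\mathcal E$ be the event that all blocks are clean and that $|D_v|\le L^{2/3}$ for all $v$ at the leaf. A block fails to be clean with probability $O(L^{-1/2})$, so Chebyshev's inequality gives $\Pr[\mathcal E]=1-o(1)$ as $L\to\infty$. On $\mathcal E$, each settled block has received at least $L'=2\ell+2-L^{2/3}=L-o(L)$ queries.

Let $m_v$ be the number of the first $\ell$ queries that go to block $v$. If all blocks are clean and their values form $\omega^i$ for some $i$, put $W=\sum_{v\notin S_i}m_v$. Otherwise put $W=0$. By Claim~\ref{clm:cert}, the tree makes at least $3L'+W$ queries on $\mathcal E$.

After the first $\ell$ queries we have $\E[\sum_vD_v^2]=\ell<L/2$. With probability at least $1/2$, therefore, $|D_v|\le\sqrt L$ for all $v$ at that time. Condition on any such transcript. Each block has at least $L/2$ unread bits. It is clean with a prescribed value if those bits favor that value by a margin of at least $\sqrt L+3$. For large $L$, the central limit theorem shows that this has probability at least $1/20$, because a standard normal exceeds $\sqrt2$ with probability more than $0.07$.

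The blocks are conditionally independent, so each $\omega^i$ has conditional probability at least $20^{-6}$. No block belongs to all three sets $S_i$, so $\sum_i\sum_{v\notin S_i}m_v\ge\ell$. It follows that $\E[W]\ge20^{-6}\ell/2$. Since $W\le\ell$, the expected number of queries is at least
\[
3L'\Pr[\mathcal E]+\E[W]-\ell\,(1-\Pr[\mathcal E])\ \ge\ 3L+20^{-6}\ell/2-o(L).
\]
This exceeds $3L+3$ for large $\ell$.
\end{proof}

Fix such an $\ell$. For an odd integer $K\ge3$, define the balanced function
\[
f(\beta^0,\beta^1,\dots,\beta^K)=\beta^0\oplus G(\beta^1)\oplus\dots\oplus G(\beta^K),
\]
where $\beta^0$ is a single bit. Put $b=3LK+1$ and $Q=(3L+1)K$, so that $Q>b\ge9$.

\begin{lemma}\label{lem:parity}
A network with $b$ slots computes $f$.
\end{lemma}
\begin{proof}
Take $K$ triads in their fixed states. Add one switch with control bit $\beta^0$ and inputs $(1,0)$, whose left output is blue and whose right output is red. There are now $24K+2$ outputs, and they carry $2M$ ones, where $M=(11K+1)/2$. The number $R$ of red ones has parity $f$.

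Sort the red outputs and the blue outputs separately. The odd-numbered outputs of these two sorters together carry $\lceil R/2\rceil+\lceil(2M-R)/2\rceil=M+f$ ones. The even-numbered outputs carry $M-f$ ones. Sort each of these two collections. Output $M+1$ of the first is $f$, and output $M$ of the second is $1-f$. The state is admissible, as noted in Section~\ref{sec:ex2}.
\end{proof}

\begin{lemma}\label{lem:xor}
With $L$ fixed, every tree of depth at most $Q$ has advantage at most $e^{-\Omega(K)}$ on $f$ as $K\to\infty$.
\end{lemma}
\begin{proof}
For a partial assignment $\rho$ to the input of $G$, let $V(\rho)$ be the least expected number of further queries needed to determine $G$. We have $0\le V\le6L$, and $V(\rho)=0$ exactly when $\rho$ determines $G$. Any one query lowers $V$ by at most $1$ in expectation.

Run the tree on a uniform input, and let $\Phi$ be the sum of $V$ over the $K$ copies. Then $\Phi$ plus the number of queries made is a submartingale with increments bounded by $6L+1$. By Lemma~\ref{lem:waste}, its initial value is at least $(3L+3)K=Q+2K$. Azuma's inequality shows that $\Phi\ge K$ at the leaf, except with probability
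\[
\exp\!\left(-\frac{K^2}{2Q(6L+1)^2}\right)=e^{-\Omega(K)}.
\]
When $\Phi\ge K$, at least $K/(6L)$ copies are undetermined. For each of them, the conditional expectation of $(-1)^G$ has absolute value at most $1-2^{1-6L}$. The copies and $\beta^0$ are independent given the leaf, so $|\E[(-1)^f\mid\text{leaf}]|\le(1-2^{1-6L})^{K/(6L)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Since $Q$ is linear in $K$, we can fix $K$ so large that the advantage in Lemma~\ref{lem:xor} is at most $1/(4Q^2)$. Then $f$ is $Q$-hard by Lemma~\ref{lem:hard}(c), and Lemma~\ref{lem:parity} supplies the network.
\end{proof}

\section{A Lower Bound for General Markets}\label{sec:lower}

Let $f,b,Q$ be as in Theorem~\ref{thm:network}, and put $c=\log_bQ-1>0$.

\begin{theorem}\label{thm:main}
There is a constant $\kappa>0$ such that, for either model of shocks in Section~\ref{sec:model} and all sufficiently large $n$, some market with $n$ applicants and $n$ positions has the following properties.
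\begin{enumerate}
\item[(i)] Every adaptive algorithm that outputs an interim stable matching with probability $\lambda$ conducts at least $\kappa\lambda n^{1+c}$ interviews in expectation. In particular, it uses at least $\kappa\lambda n^c$ rounds in expectation.
\item[(ii)] For every realization of the shocks, some set of at most $2n$ interviews supports an interim stable matching.
\end{enumerate}
\end{theorem}

\paragraph*{The core.} Let $h_0$ be the AND of $\tau$ toggles, where $\tau=8$ for identical shocks and $\tau=1$ for symmetric shocks. For $\tau=1$, the basic core computes $h_0$. For $\tau>1$, take $\tau$ switches in separate slots, each with inputs $(1,0)$. Sort their right outputs and their left outputs separately. The last output of the former sorter is the AND of the control bits, and the first output of the latter is its negation. Theorem~\ref{thm:reduction}, applied to a padded basic core, now gives a core for $h_0$.

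Pad the core for $h_0$ so that its size $k_0$ and a bound $\Delta_0\ge3$ on its degree satisfy $k_0\ge2(\Delta_0+1)^2$. Apply Theorem~\ref{thm:reduction} repeatedly to obtain cores for $h_j=f\circ h_{j-1}$, with sizes $k_j$ and degree bounds $\Delta_j=2\Delta_{j-1}+2$. The hypothesis is preserved, because $k_j\ge9k_{j-1}$ and $\Delta_j+1\le3(\Delta_{j-1}+1)$. Moreover, $k_j+C\le b(k_{j-1}+C)$, so $k_j\le(k_0+C)b^j$.

Given $n$, take the largest $j$ with $(k_0+C)b^j\le n$, and pad the core for $h_j$ to size $n$. We have $h_j=F\circ h_0$, where $F$ is the $j$-fold composition of $f$. By Lemma~\ref{lem:hard}(b), $F$ is $Q^j$-hard. For a constant $\kappa>0$,
\begin{equation}\label{eq:size}
Q^j\ \ge\ \frac1Q\left(\frac{n}{k_0+C}\right)^{1+c}\ \ge\ \kappa n^{1+c}.
\end{equation}

\paragraph*{The market.} Write each agent's list with the risky position first in every toggle, and append all its non-neighbors in any order. Give the last entry the pre-interview value $20$. Moving up the list, increase the value by $2$ between the two entries of a toggle, and by $20$ at every other step. All shocks have absolute value below $5$. Thus two entries that do not form a toggle are ranked in the listed order, under both true and observed utilities.

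Within a toggle, shift the values so that the risky position has pre-interview value $2$ and the other has $0$. The true utilities then lie in the following intervals.
\begin{center}
\begin{tabular}{lll}
\toprule
Shocks & Risky position & Other position\\
\midrule
Identical & $3\pm0.1,\quad 2-\nu\pm0.1,\quad -1\pm0.1$ & $1\pm0.1,\quad -\nu\pm0.1,\quad -3\pm0.1$\\
Symmetric & $6\pm0.4,\quad -2\pm0.4$ & $1\pm0.1,\quad -1\pm0.1$\\
\bottomrule
\end{tabular}
\end{center}
There are no ties, so the true utilities determine a setting $x$ of the toggles. Its bits are independent. With symmetric shocks, each is $1$ with probability $1/2$. With identical shocks, a bit is $0$ exactly when the risky position falls in its lowest interval and the other position does not. It is therefore $1$ with probability $1-r(1-r)=2^{-1/8}$. In both models, the values of the copies of $h_0$ form a uniform input to $F$.

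\begin{lemma}\label{lem:faithful}
For every realization of the shocks and every set of interviews, an interim stable matching matches the designated applicant along an edge of the core if and only if $h_j(x)=1$.
\end{lemma}
\begin{proof}
We first show that if an agent truly prefers $o$ to its partner, then it also prefers $o$ under observed utilities. The partner has been interviewed. So the statement is immediate unless $o$ has not been interviewed and forms a toggle with the partner.

If $o$ is the risky position, its observed utility is $2$, while the partner's utility is at most $1.1$. If the partner is the risky position, its utility is below the true utility of $o$, and hence below $1.1$. By the table it is then negative, while the observed utility of $o$ is $0$.

An interim stable matching is therefore stable under the true utilities. Every agent prefers its neighbors in the core to all other agents, so the edges of the matching that lie in the core form a stable matching of the core. In an instance with strict and possibly incomplete lists, all stable matchings cover the same agents \cite{GSo}. The lemma now follows from the definition of a core.
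\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), we turn an interview algorithm into a strategy for $F$. Each input bit of $F$ is determined by its own group of $2\tau$ shocks, and an interview reveals a shock from at most one group. When an interview first touches a group, query its bit and sample the group's shocks conditioned on the answer. Sample all shocks outside the groups directly. This reproduces the algorithm's run, with at most one query per interview.

Suppose the output is interim stable. Any assignment to the unqueried bits can be realized by choosing the shocks of the untouched groups. These choices affect no observed utility, so the output is interim stable under all of them. By Lemma~\ref{lem:faithful}, they all give the same value of $F$. The queried bits thus determine $F$ with probability at least $\lambda$. Lemma~\ref{lem:hard}(a) and \eqref{eq:size} give the bound on interviews. The bound on rounds follows because a round has at most $n$ interviews.

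For (ii), take a matching that is stable under the true utilities. Interview its $n$ pairs and, whenever a matched edge lies in a toggle, the other edge of that toggle. Every comparison between an agent's partner and an alternative is then the same under observed and true utilities.
\end{proof}

\subsection{Extension}

The shape of the shocks is unimportant if some utilities are known exactly. Suppose that applicants' shocks at risky positions follow any fixed bounded symmetric distribution without atoms, such as a uniform distribution, and that all other shocks are zero. Choose $\delta>0$ with $\Pr[\eps>-\delta]=2^{-1/2}$. Use the gap $\delta$ within toggles and sufficiently large gaps elsewhere, and take $\tau=2$.

The inputs of $F$ are again uniform. An uninterviewed risky position is ranked above the other position of its toggle, and that other position is always observed correctly. Hence Lemma~\ref{lem:faithful} and Theorem~\ref{thm:main} hold with the same proofs, once we discard the null event of a tie.

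\paragraph*{Remark.} A small set of interviews that suffices in hindsight exists in every market. The following is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:hindsight}
In every market of Section~\ref{sec:model}, with probability at least $1-1/n$, some set of $O(n\log n)$ interviews supports an interim stable matching.
\end{proposition}

\section{Conclusion}

Earlier algorithms reach interim stability with constantly or polylogarithmically many interviews per agent, assuming that pre-interview preferences are common, indifferent or random. We have shown that some restriction on the market is necessary. A nearly linear set of interviews exists in general, but finding it can take $n^{1+c}$ interviews.

Two questions remain. The first is the correct exponent: our $c$ is tiny, and we know no general upper bound that is polynomially better than $n^2$. The second concerns arbitrary pre-interview values with shocks that are both identically distributed and symmetric. Theorem~\ref{thm:main} allows either property, but not both together. With both, an algorithm can influence the order of two close options by choosing which one to interview, and the proof of Lemma~\ref{lem:faithful} no longer applies.

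\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
(a) Run the strategy against the simulator with a uniform sealed bit. Since $F$ is balanced, the answers are distributed as those of a uniform input. A run in which the seal stays closed is possible for both values of $y$, so its answers do not determine $F$. Hence $\lambda\le\Pr[\text{opened}]\le\E[T]/Q$, and $T$ is at most the number of queries.

\medskip
(b) Let $\mathcal S$ be the simulator for $F$, holding the sealed bit $y$. Answer queries to the $i$th copy of $H$ with an independent simulator $\mathcal S_i$ for $H$. When $\mathcal S_i$ opens its seal, obtain its bit by querying coordinate $i$ of $\mathcal S$. The combined simulator opens its seal exactly when $\mathcal S$ does.

We first check the distribution of the answers. From the viewpoint of $\mathcal S$, everything else is a randomized strategy. We may therefore replace $\mathcal S$ by a uniform $\beta\in F^{-1}(y)$. Given $\beta$, we may in the same way replace each $\mathcal S_i$, one at a time, by an independent uniform input from $H^{-1}(\beta_i)$. Because $H$ is balanced, the result is uniform on $(F\circ H)^{-1}(y)$, and $F\circ H$ is balanced.

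Now stop the run when $\mathcal S$ opens its seal, if it does. Let $T$ be the number of queries in this stopped run. Let $T_i$ count those that go to copy $i$, up to and including the opening of $\mathcal S_i$. Until that opening, the rest of the stopped run is a randomized strategy for $\mathcal S_i$, so $\Pr[\mathcal S_i\text{ opens}]\le\E[T_i]/Q'$. The number of queries to $\mathcal S$ is the number of $\mathcal S_i$ that open. Thus
\[
\Pr[\mathcal S\text{ opens}]\le\frac1Q\sum_i\Pr[\mathcal S_i\text{ opens}]\le\frac{\sum_i\E[T_i]}{QQ'}\le\frac{\E[T]}{QQ'}.
\]

\medskip
(c) We use the sampler of \cite{GLSS}. Let $P_y$ be the uniform distribution on $F^{-1}(y)$. Given the transcript $\rho$, let $\phi_y$ be the conditional probability under $P_y$ that the requested bit is $1$. Draw $U$ uniformly from $[0,1]$, and answer $1$ exactly when $U<\phi_y$. Open the seal only if $U$ lies between $\phi_0$ and $\phi_1$. While the seal is closed, $\rho$ has positive probability under both $P_0$ and $P_1$, so both numbers are defined. The answers have the required distribution.

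Put $\eta=1/(4Q^2)$. Fix a deterministic strategy that makes at least one query, since otherwise there is nothing to prove. Write $\rho1$ for $\rho$ followed by the answer $1$. The probability of reaching $\rho$ with the seal closed, and opening it at the next query, is at most
\[
P_0(\rho)\,|\phi_1-\phi_0|\ \le\ |P_1(\rho1)-P_0(\rho1)|+|P_1(\rho)-P_0(\rho)|.
\]
For any tree, the sum of $|P_1-P_0|$ over its leaves is twice its advantage. Apply this to the strategy truncated at depths $i-1$ and $i$. For each $i\le Q$, it follows that the seal is opened at query $i$ with probability at most $4\eta$. Therefore
\[
\Pr[\text{opened}]\le4Q\eta+\Pr[T>Q]=\frac{1+Q\Pr[T>Q]}{Q}\le\frac{\E[T]}{Q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hindsight}]
For a perfect matching $\mu$, let $Z(\mu)$ be the set of pairs outside $\mu$ in which each agent's pre-interview value for the other exceeds its true utility under $\mu$. If $\mu$ is stable under the true utilities, then interviewing $\mu\cup Z(\mu)$ makes it interim stable. Such a $\mu$ always exists \cite{GS}.

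Fix any perfect matching $\mu$ and condition on the shocks of its pairs, which determine $Z(\mu)$. A pair of $Z(\mu)$ blocks $\mu$ whenever both of its shocks are positive. So $\mu$ is stable with conditional probability at most $(3/4)^{|Z(\mu)|}$. By a union bound, some stable $\mu$ has $|Z(\mu)|\ge m$ with probability at most $n!\,(3/4)^m$. This is at most $1/n$ for some $m=O(n\log n)$.
\end{proof}

\end{document}
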